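\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
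\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Completeness criteria for higher Auslander algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama proved that the cone of an $n$-complete algebra is $(n+1)$-complete. We
replace this implication by an equivalence which covers all relative higher
Auslander algebras. If $T$ is a tilting module of projective dimension at most
$n$ over any finite dimensional algebra, and $M$ is an $n$-cluster tilting object
of $T^\perp$, then $\End(M)$ is $(n+1)$-complete if and only if $\End(T)$ has
global dimension at most $n$. For $\tau_n$-finite algebras, we show that two of
the three conditions defining $n$-completeness follow from the third. We also
show that the third can be deleted from both the hypothesis and the conclusion of
Iyama's theorem. The converse of that theorem holds when the $\tau_n$-closure is
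$n$-rigid, in particular for $n\le2$. Without rigidity it fails for every $n\ge5$.
\end{abstract}
\maketitle
\tableofcontents

Higher Auslander--Reiten theory \cite{I1,I2} attaches to an $n$-cluster tilting
object $M$ an algebra $\Gamma=\End(M)$ of global dimension at most $n+1$, its
$n$-Auslander algebra. One would like to know when this can be repeated, that is,
when the translates of $D\Gamma$ under $\tau_{n+1}$ form an $(n+1)$-cluster
tilting subcategory. Iyama \cite{I3} found a sufficient condition. He introduced
$n$-complete algebras by three conditions (A$_n$), (B$_n$), (C$_n$), and proved
that the $n$-Auslander algebra of such an algebra, called its cone, is
$(n+1)$-complete \cite[Th.~1.14]{I3}. He also asked for a characterization of
$n$-complete algebras.

Two later papers are close to this subject. Pasquali \cite{P} proved that
completeness is preserved by tensor products of acyclic algebras, where acyclicity
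is used to verify (A$_n$). Iyama and Oppermann \cite{IO} studied the stable
analogue of the cone for a class of $\tau_n$-finite algebras, and identified its
$(n+1)$-cluster category with a stable category of Cohen--Macaulay modules.

In this paper we determine exactly which relative $n$-Auslander algebras are
$(n+1)$-complete. The answer is a single inequality for the tilting module
(Theorem \ref{main}). The algebra we start from need not be $n$-complete or
$\tau_n$-finite, and its global dimension may exceed $n$. We also characterize
$n$-complete algebras (Theorem \ref{char}), and deduce a version of Iyama's theorem
without (C$_n$), together with a converse (Theorem \ref{cone}). Three
counterexamples show where these statements stop being true (Theorem
\ref{limits}).

Our proofs use the preliminary results of \cite[Section 2]{I3}, but not the main
theorem of that paper. We also use the chain of factor algebras of $\Gamma$
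introduced in \cite[Section 3.4]{I3}. In place of an explicit construction of
almost split sequences, we use a criterion for cluster tilting (Proposition
\ref{recognition}) whose proof rests on homological epimorphisms in the sense of
\cite{GL}.

\medskip\noindent{\bf Conventions }
Algebras are finite dimensional over a field $k$, modules are finitely generated
right modules, and $D=\Hom_k(-,k)$. Subcategories are full and closed under direct
sums and summands. Paths in a quiver are read from left to right, and $P_i,I_i,S_i$
are the projective, injective and simple modules at a vertex $i$. We write $\nu$
for the Nakayama functor and $\DD$ for the bounded derived category. Always
$n\ge1$. If $\gl\Lambda\le n$, then $\SSS=D\RHom_\Lambda(-,\Lambda)$ is the Serre
functor of $\DD$, and we put
\[\SSS_n=\SSS[-n],\qquad \tau_n=D\Ext^n_\Lambda(-,\Lambda),\qquad
\tau_n^-=\Ext^n_\Lambda(D\Lambda,-).\]

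\section{Our results}

\subsection{Complete algebras}
A subcategory $\CC$ of $\mod\Lambda$ is \emph{$n$-rigid} if
$\Ext^i_\Lambda(\CC,\CC)=0$ for $0<i<n$. For a tilting module $T$ of finite
projective dimension \cite{H,M}, let $T^\perp$ consist of the modules $X$ with
$\Ext^i_\Lambda(T,X)=0$ for all $i>0$. A functorially finite subcategory $\CC$ of
$T^\perp$ is \emph{$n$-cluster tilting} if
\begin{align*}
\CC&=\{X\in T^\perp\mid\Ext^i_\Lambda(X,\CC)=0\ (0<i<n)\}\\
&=\{X\in T^\perp\mid\Ext^i_\Lambda(\CC,X)=0\ (0<i<n)\}.
\end{align*}
An object $M$ is called $n$-cluster tilting if $\add M$ is.

Assume $\gl\Lambda\le n$, and put
\[\MM=\MM_n(D\Lambda)=\add\{\tau_n^jD\Lambda\mid j\ge0\},\qquad
\PP(\MM)=\{X\in\MM\mid\tau_nX=0\}.\]
Let $\MM_P$ consist of the objects of $\MM$ without non-zero summands in
$\PP(\MM)$. The algebra $\Lambda$ is \emph{$\tau_n$-finite} if
$\tau_n^jD\Lambda=0$ for large $j$. Iyama's conditions \cite[Def.~1.11]{I3} are as
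follows.
\begin{itemize}
\item[(A$_n$)] $\PP(\MM)=\add T$ for a tilting module $T$.
\item[(B$_n$)] $\MM$ is $n$-cluster tilting in $T^\perp$.
\item[(C$_n$)] $\Ext^i_\Lambda(\MM_P,\Lambda)=0$ for $0<i<n$.
\end{itemize}

\begin{definition}
An algebra with $\gl\Lambda\le n$ is \emph{$n$-complete} if it satisfies all three
conditions. We call it \emph{weakly $n$-complete} if it satisfies (A$_n$) and
(B$_n$).
\end{definition}

Our first result characterizes both classes. It shows that the cluster tilting
property never has to be checked directly.

\begin{theorem}\label{char}
Let $\gl\Lambda\le n$.
\begin{itemize}
\item[(a)] The following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ is weakly $n$-complete.
\item[(ii)] $\Lambda$ satisfies {\rm(A$_n$)}, and $\MM$ is $n$-rigid.
\item[(iii)] $\Lambda$ is $\tau_n$-finite, $\MM$ is $n$-rigid, and the functor
$\tau_n:\MM\to\MM$ is full.
\end{itemize}
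\item[(b)] The following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ is $n$-complete.
\item[(ii)] $\Lambda$ satisfies {\rm(A$_n$)} and {\rm(C$_n$)}.
\item[(iii)] $\Lambda$ is $\tau_n$-finite and satisfies {\rm(C$_n$)}.
\item[(iv)] $\Lambda$ is weakly $n$-complete, and $\gl\End_\Lambda(T)\le n$.
\end{itemize}
\end{itemize}
\end{theorem}

For $n\le2$ the category $\MM$ is always $n$-rigid (Lemma \ref{known}), so weak
completeness is then equivalent to (A$_n$) alone.

\begin{example}\label{A4}
Let $\Lambda$ be given by $1\to2\to3\to4$, with the path from $2$ to $4$ equal to
zero. Then $\gl\Lambda=2$, $\tau_2I_2=P_4$, and $\tau_2$ kills the other
indecomposable injectives. So $\PP(\MM)=\add(I_1\oplus I_3\oplus I_4\oplus P_4)$.
It contains $P_1=I_3$, $P_3=I_4$ and $P_4$, and there is an exact sequence
$0\to P_2\to I_3\to I_1\to0$. Thus $\Lambda$ is weakly $2$-complete. It is not
$2$-complete, because $\Ext^1_\Lambda(I_2,P_2)\ne0$.
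\end{example}

Theorem \ref{char} removes the acyclicity assumption from the main theorem of
\cite{P}. A connected complete algebra with an oriented cycle and non-zero higher
translation appears in Section \ref{converse fails}.

\begin{corollary}\label{tensor}
Let $k$ be perfect. If $A$ is $n$-complete and $B$ is $m$-complete, then
$A\otimes_kB$ is $(n+m)$-complete. The same holds for weak completeness.
\end{corollary}

\subsection{Higher Auslander algebras}
Let $\Lambda$ be any algebra, $T$ a tilting module with $\pd T\le n$, and $M$ an
$n$-cluster tilting object of $T^\perp$. The algebras $\Gamma=\End_\Lambda(M)$
obtained in this way are the \emph{relative $n$-Auslander algebras}. They satisfy
$\gl\Gamma\le n+1$. For $j\ge0$ let $\Gamma_j=\Gamma/\Gamma e_j\Gamma$, where the
idempotent $e_j$ is chosen so that the simple $\Gamma_j$-modules are the simple
$\Gamma$-modules $S$ with $\tau_{n+1}^{-j}S\ne0$. A factor algebra $\bar\Gamma$ of
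$\Gamma$ is \emph{homological} if $\Ext^i_{\bar\Gamma}(X,Y)\to\Ext^i_\Gamma(X,Y)$
is bijective for all $i$ and all $\bar\Gamma$-modules $X,Y$.

The following is our main theorem.

\begin{theorem}\label{main}
Let $\Lambda$, $T$, $M$ and $\Gamma$ be as above.
\begin{itemize}
\item[(a)] $\Gamma$ is $(n+1)$-complete if and only if $\gl\End_\Lambda(T)\le n$.
\item[(b)] $\Gamma^{\op}$ is $(n+1)$-complete if and only if $\gl\Lambda\le n$.
\item[(c)] $\Gamma$ is weakly $(n+1)$-complete if and only if $\Gamma^{\op}$ is.
This happens if and only if all $\Gamma_j$ are homological and $\Gamma_j=0$ for
large $j$.
\end{itemize}
In particular $\Gamma$ is weakly $(n+1)$-complete as soon as one of $\Lambda$ and
$\End_\Lambda(T)$ has global dimension at most $n$.
\end{theorem}

By Theorem \ref{char}(b), Iyama's theorem is a special case of the `if' part of
(a). Example \ref{infinite} applies (a) to algebras which are not $\tau_n$-finite.
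For $T=\Lambda$ the two notions of completeness agree.

\begin{corollary}\label{absolute}
Let $M$ be an $n$-cluster tilting object of $\mod\Lambda$, and
$\Gamma=\End_\Lambda(M)$. Then $\Gamma$ is $(n+1)$-complete if and only if it is
weakly $(n+1)$-complete, if and only if $\gl\Lambda\le n$.
\end{corollary}

\subsection{Cones}
For any $\tau_n$-finite algebra $\Lambda$ we have $\MM=\add M$ for some $M$, and we
call $\End_\Lambda(M)$ the \emph{cone} of $\Lambda$. It is determined up to Morita
equivalence.

\begin{theorem}\label{cone}
Let $\Lambda$ be $\tau_n$-finite with cone $\Gamma$.
\begin{itemize}
\item[(a)] If $\Lambda$ is weakly $n$-complete, then $\Gamma$ is weakly
$(n+1)$-complete. If $\Lambda$ is $n$-complete, then $\Gamma$ is $(n+1)$-complete.
\item[(b)] If $\MM$ is $n$-rigid, for instance if $n\le2$, then the converses of
both statements hold.
\end{itemize}
\end{theorem}

Thus Example \ref{A4} starts an infinite tower of weakly complete algebras, none
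of which is complete.

One could hope for more: that $\tau_n$-finiteness alone, or together with
rigidity, passes to the cone, or that (b) needs no hypothesis. All three
statements are false.

\begin{theorem}\label{limits}
\begin{itemize}
\item[(a)] There is a $\tau_3$-finite algebra whose cone has infinite global
dimension.
\item[(b)] There is a $\tau_2$-finite algebra whose cone $\Gamma$ satisfies
$\gl\Gamma\le3$, but for which $\MM_3(D\Gamma)$ is not $3$-rigid.
\item[(c)] For each $n\ge5$ there is a $\tau_n$-finite algebra which is not weakly
$n$-complete, but whose cone is $(n+1)$-complete.
\end{itemize}
\end{theorem}

We do not know whether the hypothesis in Theorem \ref{cone}(b) is needed for
$n=3,4$.

\section{Preliminaries}

Let $\gl\Lambda\le n$. For a module $X$ we have $\SSS_nX\in\DD^{\ge0}$ and
$\SSS_n^{-1}X\in\DD^{\le0}$, with
\[H^i(\SSS_nX)=D\Ext^{n-i}_\Lambda(X,\Lambda),\qquad
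H^{-i}(\SSS_n^{-1}X)=\Ext^{n-i}_\Lambda(D\Lambda,X).\]
Serre duality therefore gives natural isomorphisms
\begin{equation}\label{AR}
\Hom_\Lambda(X,\tau_nY)\simeq D\Ext^n_\Lambda(Y,X)\simeq\Hom_\Lambda(\tau_n^-X,Y).
\end{equation}
In particular $\tau_n$ is left exact, $\tau_n^-$ is right exact, and
$\Hom_\Lambda(D\Lambda,\tau_nY)=0$.

We use the following standard facts. An algebra $\Lambda$ of finite global
dimension satisfies $\gl\Lambda=\pd D\Lambda$. A triangular matrix algebra has
finite global dimension if and only if its diagonal blocks do \cite[III.2]{ARS}. A
tilting module $T$ has as many non-isomorphic indecomposable summands as $\Lambda$,
and $\Hom_\Lambda(T,-):T^\perp\to\mod\End_\Lambda(T)$ is fully faithful and
preserves $\Ext$-groups. If $\gl\Lambda<\infty$, then every module in $T^\perp$
has a finite resolution by $\add T$ \cite{H,M}.

\begin{lemma}[{\cite[Lemmas 2.3, 2.4, Prop.~2.5]{I3}}]\label{known}
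Let $\gl\Lambda\le n$.
\begin{itemize}
\item[(a)] If $X$ has no non-zero projective summand and
$\Ext^i_\Lambda(X,\Lambda)=0$ for $0<i<n$, then $\Hom_\Lambda(X,\Lambda)=0$. The
dual statement also holds.
\item[(b)] If {\rm(C$_n$)} holds, then $\MM$ is $n$-rigid, $\tau_n$ is full on
$\MM$, and $\Hom_\Lambda(\MM_P,\PP(\MM))=0$.
\item[(c)] If $n\le2$, then $\MM$ is $n$-rigid.
\end{itemize}
\end{lemma}

The next lemma is a variant of well-known criteria \cite{APT,GL}.

\begin{lemma}\label{homological}
Let $\gl\Lambda<\infty$. A factor algebra $\bar\Lambda$ is homological if and only
if $\Ext^i_\Lambda(D\bar\Lambda,D\bar\Lambda)=0$ for all $i>0$. In this case
$\gl\bar\Lambda\le\gl\Lambda$.
\end{lemma}

\begin{proof}
Only the `if' part needs proof. Take a finite injective resolution $I^\bullet$ of
the $\Lambda$-module $D\bar\Lambda$. Then
$J^\bullet=\Hom_\Lambda(\bar\Lambda,I^\bullet)$ is a bounded complex in
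$\add D\bar\Lambda$, and
$\Hom_{\bar\Lambda}(X,J^\bullet)=\Hom_\Lambda(X,I^\bullet)$ for each
$\bar\Lambda$-module $X$. For $X=D\bar\Lambda$ this complex is exact in positive
degrees. Splitting off terms from the right, we see that $J^\bullet$ is homotopy
equivalent to $D\bar\Lambda$. Hence $\Ext^i_\Lambda(X,D\bar\Lambda)=0$ for all
$\bar\Lambda$-modules $X$ and all $i>0$. So injective resolutions over
$\bar\Lambda$ compute $\Ext_\Lambda(X,-)$.
\end{proof}

In the rest of this section, $\Lambda,T,M,\Gamma$ are as in Theorem \ref{main}, and
$\CC=\add M$. Note that $T\oplus D\Lambda\in\CC$. We view $\Gamma$-modules as
contravariant functors on $\CC$. For indecomposable $X\in\CC$, let $L_X$ be the
simple top of $\Hom_\Lambda(M,X)$. Its injective hull is $D\Hom_\Lambda(X,M)$.

The following restates the existence of sink, source and $n$-almost split
sequences in $\CC$; see \cite[Th.~2.2(a)]{I3} and \cite[2.5.3]{I2}.

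\begin{proposition}\label{simples}
\begin{itemize}
\item[(a)] If $X\in\add T$, then $\pd L_X\le n$. If $X\in\add D\Lambda$, then
$\id L_X\le n$.
\item[(b)] We have $\gl\Gamma\le n+1$. There is a bijection $Y\mapsto Y'$ from the
indecomposables of $\CC$ outside $\add T$ to those outside $\add D\Lambda$ such
that $\SSS_{n+1}L_Y\simeq L_{Y'}$.
\end{itemize}
\end{proposition}

Here $Y'$ is the $n$-Auslander--Reiten translate of $Y$ relative to $T^\perp$. It
may differ from the translate in $\mod\Lambda$.

\begin{lemma}\label{gldim}
\begin{itemize}
\item[(a)] $\gl\End_\Lambda(T)\le n$ if and only if $\Hom_\Lambda(X,T)=0$ for every
indecomposable $X\in\CC$ outside $\add T$.
\item[(b)] $\gl\Lambda\le n$ if and only if $\Hom_\Lambda(D\Lambda,X)=0$ for every
indecomposable $X\in\CC$ outside $\add D\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $B=\End_\Lambda(T)$. For $X$ as in the statement, the $B$-module
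$X'=\Hom_\Lambda(T,X)$ is indecomposable and not projective, and
$\Ext^i_B(X',B)=0$ for $0<i<n$. If $\gl B\le n$, then Lemma \ref{known}(a) gives
$\Hom_\Lambda(X,T)=\Hom_B(X',B)=0$.

Conversely, assume this vanishing, and let $T'\in\add T$ be indecomposable. All
composition factors of $\Hom_\Lambda(M,T)$ have the form $L_{T''}$ with
$T''\in\add T$. So all terms of the minimal projective resolution of $L_{T'}$ lie
in $\add\Hom_\Lambda(M,T)$. This resolution has length at most $n$. Evaluating it
at $T$ gives a projective resolution of the simple $B$-module corresponding to
$T'$. Thus $\gl B\le n$.

(b) The `only if' part is the dual of Lemma \ref{known}(a). For the `if' part,
apply the preceding argument to the $\Gamma^{\op}$-modules $DL_I$ with
$I\in\add D\Lambda$, and use $\End_\Lambda(D\Lambda)\simeq\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{char}}

Throughout this section $\gl\Lambda\le n$.

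\subsection{A criterion for cluster tilting}
The induction below passes to factor algebras of $\Lambda$, where $\tau_n$ is no
longer the relevant functor. We therefore work with an abstract translation.

\begin{definition}
A \emph{translation pair} $(\CC,t)$ consists of an $n$-rigid subcategory $\CC$ of
$\mod\Lambda$ containing $D\Lambda$, and a full $k$-linear functor $t:\CC\to\CC$,
with the following properties.
\begin{itemize}
\item There is an isomorphism $\Hom_\Lambda(X,tY)\simeq D\Ext^n_\Lambda(Y,X)$,
natural in $X,Y\in\CC$.
\item The modules $M_j=t^jD\Lambda$ vanish for large $j$, and $\CC=\add M$ for
$M=\bigoplus_{j\ge0}M_j$.
\end{itemize}
\end{definition}

For such a pair we have $\Hom_\Lambda(D\Lambda,M_j)=0$ for $j>0$. Fullness of $t$
gives $\Hom_\Lambda(M_i,M_j)=0$ for $i<j$. Hence
$\Ext^n_\Lambda(M_i,M_j)\simeq D\Hom_\Lambda(M_j,M_{i+1})=0$ for $i\ge j$. To sum
up,
\begin{equation}\label{degrees}
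\RHom_\Lambda(M_i,M_j)\text{ is concentrated in degree }
\begin{cases}0&(i\ge j),\\ n&(i<j).\end{cases}
\end{equation}

\begin{lemma}\label{finite}
For a translation pair, $\gl\End_\Lambda(M_j)\le n$ for all $j$. Consequently
$\End_\Lambda(M)$ has finite global dimension.
\end{lemma}

\begin{proof}
The second assertion follows from the first, since $\End_\Lambda(M)$ is
triangular. We prove the first by induction on the number of non-zero $M_j$, for
all algebras at once. It is clear for $j=0$, so assume $M_1\ne0$.

The map $\Lambda=\End_\Lambda(D\Lambda)\to\Lambda_1:=\End_\Lambda(M_1)$ given by
$t$ is surjective. Let $\CC'=\add\bigoplus_{j\ge1}M_j$. For $Y\in\CC'$,
\eqref{degrees} gives isomorphisms of $\Lambda$-modules
\[\SSS_n^{-1}Y\simeq\Ext^n_\Lambda(D\Lambda,Y)\simeq D\Hom_\Lambda(Y,M_1).\]
By naturality, $\Lambda$ acts on the right-hand side through $\Lambda_1$. Thus
$\SSS_n^{-1}\CC'\subset\mod\Lambda_1$, and $\SSS_n^{-1}M_1\simeq D\Lambda_1$. It
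follows that
\[\Ext^i_\Lambda(D\Lambda_1,D\Lambda_1)\simeq\Ext^i_\Lambda(M_1,M_1)=0\qquad(i>0).\]
By Lemma \ref{homological}, $\Lambda_1$ is homological and $\gl\Lambda_1\le n$.
Therefore $\SSS_n^{-1}:\CC'\to\mod\Lambda_1$ is fully faithful and preserves all
$\Ext$-groups. So $(\SSS_n^{-1}\CC',\,\SSS_n^{-1}t\,\SSS_n)$ is a translation pair
over $\Lambda_1$. Its modules are the $\SSS_n^{-1}M_j$ with $j\ge1$, and the
induction hypothesis applies.
\end{proof}

\begin{proposition}\label{recognition}
Let $(\CC,t)$ be a translation pair, and choose $T$ with
$\add T=\{X\in\CC\mid tX=0\}$. Then $T$ is a tilting module, and $\CC$ is
$n$-cluster tilting in $T^\perp$.
\end{proposition}

\begin{proof}
Let $Y$ be any module, and $Z^0=Y$. Define exact sequences
\[0\to Z^i\to X^i\to Z^{i+1}\to0\]
by taking minimal left $\CC$-approximations; these are injective because
$D\Lambda\in\CC$. The complex $\Hom_\Lambda(X^\bullet,M)$ is a minimal projective
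resolution of $\Hom_\Lambda(Y,M)$. By Lemma \ref{finite} we obtain a finite exact
sequence
\[0\to Y\to X^0\to X^1\to\cdots\to X^m\to0\]
in which the maps $X^i\to X^{i+1}$ are radical.

Call $Y$ \emph{orthogonal} if $\Ext^p_\Lambda(Y,\CC)=0$ for $0<p<n$. For $n\ge2$
and $C\in\CC$ we have $\Ext^1_\Lambda(Z^{i+1},C)=0$, and
$\Ext^{p+1}_\Lambda(Z^{i+1},C)\simeq\Ext^p_\Lambda(Z^i,C)$ for $0<p<n-1$. So, for
any $n$, the module $Z^{n-1}$ is always orthogonal, and if $Y$ is orthogonal then
so is every $Z^i$.

(i) We claim that if $Y$ is orthogonal, then $X^i\in\add T$ for $i\ge1$, and that
$X^0\in\add T$ if in addition $\Ext^n_\Lambda(Y,\CC)=0$.

For $C\in\CC$ the sequences
\[0\to\Ext^n_\Lambda(Z^{i+1},C)\to\Ext^n_\Lambda(X^i,C)\to\Ext^n_\Lambda(Z^i,C)\to0\]
are exact. Exactness on the left follows from orthogonality if $n\ge2$, and from
the approximation property if $n=1$. Splicing and dualizing, we get an exact
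sequence
\[0\to D\Ext^n_\Lambda(Y,C)\to\Hom_\Lambda(C,tX^0)\to\cdots\to
\Hom_\Lambda(C,tX^m)\to0.\]
If $m\ge1$, then $tX^{m-1}\to tX^m$ is thus a split epimorphism. It is also
radical, since a full functor preserves radical maps. Hence $tX^m=0$. Repeating
the argument gives $tX^i=0$ for all $i\ge1$. Then
$\Hom_\Lambda(C,tX^0)\simeq D\Ext^n_\Lambda(Y,C)$, and the claim follows.

(ii) We have $\Ext^n_\Lambda(T,\CC)=0$ because $tT=0$. So $\CC\subset T^\perp$.
Applying (i) to $Y=\Lambda$ gives a finite coresolution of $\Lambda$ by $\add T$.
Hence $T$ is tilting.

(iii) Let $Y\in T^\perp$ be orthogonal. By (i), $Z^1$ has a finite coresolution by
$\add T$, so $\Ext^1_\Lambda(Z^1,Y)=0$. Thus $Y$ is a summand of $X^0$, and
$Y\in\CC$.

(iv) Let $Y\in T^\perp$ satisfy $\Ext^p_\Lambda(\CC,Y)=0$ for $0<p<n$. All $Z^i$
lie in $T^\perp$, so $Z^{n-1}\in\CC$ by (iii). For $n=1$ this says $Y\in\CC$. For
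$n\ge2$ the connecting maps give injections
\[\Ext^1_\Lambda(Z^1,Y)\hookrightarrow\Ext^2_\Lambda(Z^2,Y)\hookrightarrow\cdots
\hookrightarrow\Ext^{n-1}_\Lambda(Z^{n-1},Y)=0,\]
and again $Y\in\CC$. Finally, $\CC=\add M$ is functorially finite.
\end{proof}

\subsection{The characterizations}

\begin{proof}[Proof of Theorem \ref{char}]
(a) The implication (i)$\Rightarrow$(ii) is clear. If (iii) holds, then
$(\MM,\tau_n)$ is a translation pair by \eqref{AR}, and Proposition
\ref{recognition} gives (i).

Assume (ii). Since $\pd T<n$, we have $\MM\subset T^\perp$. Let $X,Y\in\MM$, and
take the triangle $\tau_nX\to\SSS_nX\to C\to\tau_nX[1]$, where $C\in\DD^{\ge1}$.
Then $\Hom_\DD(T,C[i])=0$ for $i\le0$. The same holds for $0<i<n$, since the outer
terms of the exact sequence
\[D\Ext^{n-i}_\Lambda(X,T)\to\Hom_\DD(T,C[i])\to\Ext^{i+1}_\Lambda(T,\tau_nX)\]
vanish. As $Y$ has a finite resolution by $\add T$, we get $\Hom_\DD(Y,C[i])=0$
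for all $i<n$. In particular
\[\Hom_\DD(C[-1],\SSS_nY)\simeq D\Hom_\DD(Y,C[n-1])=0.\]
So for any $g:\tau_nX\to\tau_nY$, the composite $\tau_nX\to\tau_nY\to\SSS_nY$
extends to a morphism $\SSS_nX\to\SSS_nY$. This morphism is $\SSS_nf$ for some
$f:X\to Y$, and applying $H^0$ gives $g=\tau_nf$. Thus $\tau_n$ is full on $\MM$.

It follows that $\tau_n$ sends each indecomposable of $\MM$ to an indecomposable
or to zero. So each indecomposable summand of $T$ is the last non-zero term of a
sequence $I,\tau_nI,\tau_n^2I,\ldots$ with $I$ indecomposable injective. There are
as many such summands as there are sequences, so every sequence reaches zero. This
proves (iii).

(b) The equivalence of (i), (ii) and (iii) follows from (a) and Lemma
\ref{known}(b). Now let $\Lambda$ be weakly $n$-complete. By Lemma \ref{gldim}(a)
it suffices to show that (C$_n$) is equivalent to $\Hom_\Lambda(\MM_P,T)=0$. One
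direction is in Lemma \ref{known}(b). For the other, we have
$\Ext^i_\Lambda(\MM_P,T)=0$ for $0\le i<n$. Since $\Lambda$ has a finite
coresolution by $\add T$, the same holds with $\Lambda$ in place of $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tensor}]
As $k$ is perfect, $\gl(A\otimes B)\le n+m$. The K\"unneth formula gives
$\SSS_{n+m}(X\otimes Y)\simeq\SSS_nX\otimes\SSS_mY$ and
$\tau_{n+m}(X\otimes Y)\simeq\tau_nX\otimes\tau_mY$, naturally in $X$ and $Y$. So
$\tau_{n+m}^jD(A\otimes B)\simeq\tau_n^jDA\otimes\tau_m^jDB$.

If $A$ and $B$ are weakly complete, then the K\"unneth formula and
\eqref{degrees} show that $A\otimes B$ satisfies Theorem \ref{char}(a)(iii).

If they are complete, write $\tau_n^jDA=X\oplus X_0$, where $\SSS_nX$ is a module
and $\tau_nX_0=0$. This is possible by Lemma \ref{known}(a). Write
$\tau_m^jDB=Y\oplus Y_0$ in the same way. Then $\SSS_{n+m}(X\otimes Y)$ is a
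module, and $\tau_{n+m}$ kills the other three summands of the tensor product.
Hence (C$_{n+m}$) holds.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The orbits of injective modules}
Let $d\ge1$, and let $\Gamma$ be an algebra with $\gl\Gamma\le d$ satisfying the
following left-right symmetric condition.
\begin{itemize}
\item[(R$_d$)] If $S$ is simple and $\pd S=d$, then $\SSS_dS$ is a simple module.
If $S$ is simple and $\id S=d$, then $\SSS_d^{-1}S$ is a simple module.
\end{itemize}
By Proposition \ref{simples}, relative $n$-Auslander algebras satisfy
(R$_{n+1}$). Write $\tau=\tau_d$, $N_j=\tau^jD\Gamma$ and $\NN=\MM_d(D\Gamma)$. Let
$\GG_j$ and $\HH_j$ be the Serre subcategories of $\mod\Gamma$ generated by the
simple modules $S$ with $\tau^jS\ne0$ and with $\tau^{-j}S\ne0$ respectively. Each
is the module category of a factor algebra, and we call it homological if that
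algebra is.

For cones of complete algebras, the following lemma is essentially contained in
\cite[Section 3.4]{I3}.

\begin{lemma}\label{orbits}
\begin{itemize}
\item[(a)] $\SSS_d^j$ restricts to an exact equivalence $\GG_j\to\HH_j$, which
agrees with $\tau^j$.
\item[(b)] For any module $X$ we have $\tau^jX\in\HH_j$ and $\tau^{-j}X\in\GG_j$.
\item[(c)] The counit $\tau^-\tau X\to X$ is injective.
\item[(d)] Let $I$ be the injective hull of a simple module $S$. Then $\tau^jI$ is
the injective hull of $\tau^jS$ in $\HH_j$; in particular it is zero if
$\tau^jS=0$. Thus $N_j$ is an injective cogenerator of $\HH_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $i\le j$, the functor $\SSS_d^i$ sends the simple objects of $\GG_j$ to
simple modules. For $i=j$ it gives a bijection onto the simple objects of $\HH_j$.
The assertion follows by induction on length.

(b) This holds for simple modules. Now use that $\tau^j$ is left exact and
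$\tau^{-j}$ is right exact.

(c), (d) Let $X'$ be the largest submodule of $X$ in $\GG_j$. By (b) we have
$\Hom_\Gamma(\tau^{-j}W,X')=\Hom_\Gamma(\tau^{-j}W,X)$ for every module $W$. So
$\tau^jX'=\tau^jX$ by adjunction. For $j=1$ the counit of $X'$ is invertible by
(a), so the counit of $X$ is the inclusion of $X'$. For $X=I$, the module $X'$ is
the injective hull of $S$ in $\GG_j$ if $S\in\GG_j$, and is zero otherwise. So (d)
follows from (a).
\end{proof}

\subsection{Criteria for completeness}

\begin{proposition}\label{strong}
$\Gamma$ is $d$-complete if and only if $\GG_1$ is closed under injective hulls in
$\mod\Gamma$.
\end{proposition}

\begin{proof}
Assume (C$_d$), and let $I$ be the injective hull of a simple module $S\in\GG_1$.
Then $\tau I\ne0$, so $I\in\NN_P$. By Lemma \ref{known}(a) we have
$\SSS_dI\simeq\tau I\in\HH_1$. Hence $I\in\GG_1$ by Lemma \ref{orbits}(a).

Conversely, assume that $\GG_1$ is closed under injective hulls. By Lemma
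\ref{orbits}(d), an indecomposable $X\in\NN_P$ has a simple socle which lies in
$\GG_1$. So $X\in\GG_1$, and $\SSS_dX$ is a module. This proves (C$_d$).

Suppose that $\Gamma$ is not $\tau_d$-finite. Then some simple $S$ has
$\tau^jS\ne0$ for all $j$. Since $\tau$ is injective on the simple objects of
$\GG_1$, we have $\tau^mS\simeq S$ for some $m>0$. Let $I$ be the injective hull
of $S$. All $\tau^jI$ lie in $\GG_1$, and so they have the same length as $I$.
Since $\tau^mI$ has socle $S$, it is isomorphic to $I$. Thus $I\in\HH_1$, which is
impossible because $\tau^-I=0$. So $\Gamma$ is $\tau_d$-finite, and it is
$d$-complete by Theorem \ref{char}(b).
\end{proof}

\begin{proposition}\label{weak}
$\Gamma$ is weakly $d$-complete if and only if all $\HH_j$ are homological and
$\HH_j=0$ for large $j$. This condition is left-right symmetric.
\end{proposition}

\begin{proof}
If $\Gamma$ is weakly $d$-complete, then $(\NN,\tau)$ is a translation pair by
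Theorem \ref{char}(a). So $N_j=0$ for large $j$, and $\Ext^p_\Gamma(N_j,N_j)=0$ for
$p>0$ by \eqref{degrees}. The condition now follows from Lemmas \ref{orbits}(d)
and \ref{homological}.

Conversely, assume the condition. We check Theorem \ref{char}(a)(iii). Clearly
$\Gamma$ is $\tau_d$-finite. For $j\ge i$ we have $N_j\in\HH_i$, so
$\Ext^p_\Gamma(N_j,N_i)=0$ for $p>0$. For $j>i$ the object $\SSS_d^{-1}N_j$ is a
module in $\HH_{j-1}\subset\HH_i$. Hence
\[\Ext^p_\Gamma(N_i,N_j)\simeq D\Ext^{d-p}_\Gamma(\SSS_d^{-1}N_j,N_i)=0
\qquad(0\le p<d).\]
Thus $\NN$ is $d$-rigid. Now consider the map
\[\tau:\Hom_\Gamma(N_j,N_i)\to\Hom_\Gamma(N_{j+1},N_{i+1})\simeq
\Hom_\Gamma(\tau^-\tau N_j,N_i).\]
For $j<i$ its target is zero. For $j\ge i$ it is restriction along the
monomorphism $\tau^-\tau N_j\to N_j$ in $\HH_i$. It is then surjective, because
$N_i$ is injective in $\HH_i$. So $\tau$ is full on $\NN$.

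Finally, the exact equivalence $\SSS_d^j:\GG_j\to\HH_j$ preserves $\Ext_\Gamma$. By
Lemma \ref{homological}, one of these categories is homological if and only if
the other is. Since $D\GG_j$ is the category $\HH_j$ of $\Gamma^{\op}$, the
condition is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=n+1$. By Proposition \ref{simples}, the simple objects of $\GG_1$ are the
$L_X$ with $X\notin\add T$. The injective hull $D\Hom_\Lambda(X,M)$ of $L_X$
therefore lies in $\GG_1$ if and only if $\Hom_\Lambda(X,T)=0$. So (a) follows
from Proposition \ref{strong} and Lemma \ref{gldim}(a).

Similarly, the simple objects of $\HH_1$ are the $L_X$ with
$X\notin\add D\Lambda$. The projective cover $\Hom_\Lambda(M,X)$ of $L_X$ lies in
$\HH_1$ if and only if $\Hom_\Lambda(D\Lambda,X)=0$. So (b) follows from
Proposition \ref{strong} for $\Gamma^{\op}$ and Lemma \ref{gldim}(b).

Since $\HH_j=\mod\Gamma_j$, part (c) is Proposition \ref{weak}.
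\end{proof}

\begin{proof}[Proof of Corollary \ref{absolute}]
By Theorem \ref{main}(a), it remains to show that $\gl\Lambda\le n$ if $\Gamma$ is
weakly $(n+1)$-complete. In this case $\GG_1$ is homological. Let $X\in\add M$ be
indecomposable and not projective, and let $F$ be the projective cover of $L_X$
in $\GG_1$. Then $\Ext^i_\Gamma(F,\GG_1)=0$ for $i>0$. So the minimal projective
resolution of $F$ has the form
\[0\to\Hom_\Lambda(M,P_n)\to\cdots\to\Hom_\Lambda(M,P_0)\to\Hom_\Lambda(M,X)\to
F\to0\]
with projective $\Lambda$-modules $P_i$. Evaluating at $\Lambda$ gives
$\pd X\le n$. Every module has a finite resolution by $\add M$
\cite[2.5.1]{I2}. Hence $\gl\Lambda$ is finite, and equals $\pd D\Lambda\le n$.
\end{proof}

\section{Proof of Theorem \ref{cone}}\label{cones}

Let $\Lambda$ be $\tau_n$-finite. Write $\MM=\add M$ with $M=D\Lambda\oplus M'$ and
$\add M'=\add\{\tau_n^jD\Lambda\mid j\ge1\}$. Since $\Hom_\Lambda(D\Lambda,M')=0$,
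the cone $\Gamma=\End_\Lambda(M)$ is triangular, and $\End_\Lambda(M')$ is a factor
algebra of it. Put
\[\G=D\Hom_\Lambda(-,M),\qquad\G'=D\Hom_\Lambda(-,M').\]
Then $\G:\MM\to\add D\Gamma$ is an equivalence, and $\G':\add M'\to\mod\Gamma$ is
fully faithful. For projective $P$, the module $\G P\simeq\Hom_\Lambda(M,\nu P)$ is
projective. The next computation follows \cite[Section 3.1]{I3}.

\begin{lemma}\label{tau G}
Assume that $\MM$ is $n$-rigid and $\gl\Gamma<\infty$. Then $\gl\Gamma\le n+1$, and
$\tau_{n+1}\G\simeq\G'\tau_n$ as functors on $\MM$.
\end{lemma}

\begin{proof}
Let $0\to P_n\to\cdots\to P_0\to X\to0$ be a projective resolution of $X\in\MM$.
By rigidity, applying $\G$ gives a projective resolution
\[0\to\Hom_\Lambda(M,\tau_nX)\to\Hom_\Lambda(M,\nu P_n)\to\cdots\to
\Hom_\Lambda(M,\nu P_0)\to\G X\to0.\]
So $\gl\Gamma=\pd D\Gamma\le n+1$, and $\tau_{n+1}\G X$ is the kernel of
$\G\tau_nX\to\G\nu P_n$. This kernel is dual to the cokernel of
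$\Hom_\Lambda(\nu P_n,M)\to\Hom_\Lambda(\tau_nX,M)$. The latter map is surjective
on the summand $D\Lambda$ of $M$ and zero on $M'$, so the kernel is $\G'\tau_nX$.
A morphism $f$ in $\MM$ lifts to the projective resolutions, and induces $\tau_nf$
on the leftmost terms. This gives naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
(a) Let $\Lambda$ be weakly $n$-complete. Then $M$ is $n$-cluster tilting in
$T^\perp$, and $\gl\Lambda\le n$. By Theorem \ref{main}(b) and (c), $\Gamma$ is
weakly $(n+1)$-complete. Moreover, by Theorems \ref{char}(b) and \ref{main}(a),
each of the statements `$\Lambda$ is $n$-complete' and `$\Gamma$ is
$(n+1)$-complete' is equivalent to $\gl\End_\Lambda(T)\le n$.

(b) Let $\Gamma$ be weakly $(n+1)$-complete. Then $\tau_{n+1}$ is full on
$\add D\Gamma$ by Theorem \ref{char}(a). By Lemma \ref{tau G}, $\tau_n$ is full on
$\MM$. So $\Lambda$ is weakly $n$-complete by Theorem \ref{char}(a). The assertion
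on completeness now follows from the equivalence noted in the proof of (a).
\end{proof}

\section{Examples}

\subsection{Families of complete algebras}

\begin{example}\label{infinite}
Let $\Lambda$ be $n$-representation infinite \cite{HIO}. Thus $\gl\Lambda\le n$,
and $\SSS_n^{-j}\Lambda$ and $M_j=\SSS_n^jD\Lambda$ are modules for all $j\ge0$.
Since $\Hom_\DD(M_i,M_j[p])\simeq DH^{-p}(\SSS_n^{i-j}D\Lambda)$, the $M_j$ satisfy
\eqref{degrees}.

Fix $\ell\ge0$, and put $M=M_0\oplus\cdots\oplus M_\ell$. On $\add M$, the functor
$D\Ext^n_\Lambda(M_j,-)$ is represented by $M_{j+1}$ for $j<\ell$, and is zero for
$j=\ell$. By Yoneda's lemma we obtain a functor $t$ on $\add M$. It is full because
$\SSS_n$ is an equivalence, so $(\add M,t)$ is a translation pair. By Proposition
\ref{recognition}, $M$ is $n$-cluster tilting in $M_\ell^\perp$. As
$\End_\Lambda(M_\ell)\simeq\Lambda$, Theorem \ref{main} shows that
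$\End_\Lambda(M)$ and its opposite are $(n+1)$-complete for every $\ell$. Here
$\Lambda$ itself is not $\tau_n$-finite.
\end{example}

\begin{example}
Let $X$ be a finite subset of the poset $\mathbb Z^n$ which contains every element
lying between two of its elements. Let $\Lambda$ be its incidence algebra, with
arrows in the increasing direction, and put $\mathbf1=(1,\ldots,1)$. The simple
module $S_x$ has a Koszul resolution by the modules $P_{x+v}$, where
$v\in\{0,1\}^n$ and $x+v\in X$. Thus $\gl\Lambda\le n$, and $\pd S_x=n$ if and only
if $x+\mathbf1\in X$. In that case $\SSS_nS_x\simeq S_{x+\mathbf1}$. Together with
the dual statement, this gives (R$_n$).

If $x+\mathbf1\in X$ and $S_y$ is a composition factor of $I_x$, then
$y\le y+\mathbf1\le x+\mathbf1$, so $y+\mathbf1\in X$. By Proposition
\ref{strong}, $\Lambda$ is $n$-complete.
\end{example}

\subsection{Proof of Theorem \ref{limits}(a) and (b)}
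We keep the notation of Section \ref{cones}. Let $H$ be the path algebra of the
quiver $A_2$. Denote its simple projective module by $S$ and its simple injective
module by $S'$. Then $\SSS_1S'\simeq S$ and $\tau_1DH\simeq S$.

(a) Let $A$ be the Auslander algebra of $k[x]/(x^3)$, and $\Lambda=A\otimes H$. By
Lemma \ref{orbits}(d), $N=\tau_2DA$ is an injective cogenerator for the stable
Auslander algebra. That algebra is the preprojective algebra of type $A_2$, which
has infinite global dimension. We have $\gl\Lambda=3$,
$\tau_3D\Lambda=N\otimes S$ and $\tau_3^2D\Lambda=0$. So the cone of $\Lambda$ has
the diagonal block $\End_A(N)$, and has infinite global dimension.

(b) Let $\Lambda$ have vertices $1,\ldots,8$, arrows
\[a:1\to2,\quad b_i:2\to i,\quad c_i:i\to6\quad(i=3,4,5),\quad
f:5\to7,\quad g:6\to8,\]
and relations
\[ab_3=b_5f=c_3g=c_5g=b_3c_3+b_4c_4+b_5c_5=0.\]
The simple modules $S_1,S_2,S_3,S_5$ have the projective second syzygies $P_3$,
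$P_6\oplus P_7$, $P_8$, $P_8$. The other simple modules have projective dimension
at most one. So $\gl\Lambda=2$.

Let $V$ be the string module $3\to6\leftarrow5\to7$. Minimal projective
resolutions give the following values.
\[\begin{array}{c|cccccccccc}
X&I_1&I_2&I_3&I_4&I_5&I_6&I_7&I_8&S_3&V\\ \hline
\tau_2X&S_3&V&P_6\oplus P_7&P_7&P_6&P_6\oplus P_7&P_8&0&P_8&P_8
\end{array}\]
Hence $\Lambda$ is $\tau_2$-finite, and we can take
$M'=S_3\oplus V\oplus P_6\oplus P_7\oplus P_8$. The radical maps between these five
modules are generated by $P_8\to P_6\to V\to S_3$ and $P_7\to V$. So
$\End_\Lambda(M')$ and $\Gamma$ have finite global dimension, and Lemma
\ref{tau G} applies. In particular $\gl\Gamma\le3$.

The category $\NN=\MM_3(D\Gamma)$ contains $\tau_3\G I_4=\G'P_7$ and
$\tau_3\G I_1=\G'S_3$. The second module is the kernel of the map
$\G S_3\to\G I_3$ induced by the inclusion. By left exactness, $\tau_3\G'S_3$ is
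the kernel of the map $\G'P_8\to\G'(P_6\oplus P_7)$ induced by a monomorphism.
This kernel is the simple socle $L$ of $\G P_8$. Thus $L\in\NN$.

In the exact sequence
\[0\to P_8\to P_6\to V\to S_3\oplus I_7\to0,\]
the first map is left almost split in $\MM$. Its cokernel is $S_6$, and
$S_6\to V$ is a left $\MM$-approximation. So $L$ has the injective resolution
\[0\to L\to\G P_8\to\G P_6\to\G V\to\G(S_3\oplus I_7)\to0.\]
Now $\Hom_\Gamma(\G'P_7,\G X)$ is $\Hom_\Lambda(P_7,X)$ for $X\in\add M'$, and is
zero for injective $X$. On the four injective terms it has dimensions $0,0,1,0$.
Hence $\Ext^2_\Gamma(\G'P_7,L)\ne0$, and $\NN$ is not $3$-rigid.\qed

\subsection{Proof of Theorem \ref{limits}(c)}\label{converse fails}
We begin with $n=5$. Let $\Lambda$ be given by the quiver
\[s\rightleftarrows u\to1\rightrightarrows2\rightrightarrows3\rightrightarrows4
\rightrightarrows5\]
with arrows $\alpha:u\to s$, $\beta:s\to u$, $y:u\to1$ and $y,z:i\to i+1$. Put
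$x=\alpha\beta$. The relations are $\beta\alpha=0$, the relations $z^2=0$ and
$zy=yz$ on the vertices $1,\ldots,5$, and the relation $yz=xy^2$ from $u$ to $2$.
We write a map between projective modules as the element by which it multiplies
on the left.

(i) We compute the translates of the injective modules. The module $P_u$ has the
basis $e_u,\alpha,x,y^i,xy^i$ $(1\le i\le5)$, and $y^iz=xy^{i+1}$ holds in it. We
have $\alpha\Lambda\simeq P_s$ and $y^i\Lambda\simeq P_i$. Let $J$ be the span of
all $y^i$ and $xy^i$. Comparing dimensions and socles gives
\[I_i\simeq P_u/y^i\Lambda\quad(1\le i\le5),\qquad I_u\simeq P_u/J,\qquad
I_s\simeq P_u/(J+x\Lambda).\]
These isomorphisms are induced by taking the coefficient of $xy^i$, of $x$ and of
$\alpha$ respectively. Under them, $\nu$ sends $y$ and $\beta$ to the natural
surjections, and sends $z$ and $x$ to the maps induced by multiplication by $x$.

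Put $Q=P_u\oplus P_s$. Then $B=\End_\Lambda(Q)$ is the Auslander algebra of
$k[x]/(x^2)$, so $\gl B=2$. Since $\Lambda$ is triangular with blocks $B$ and an
acyclic algebra, $\gl\Lambda<\infty$. For $1\le i\le5$, right multiplication by
$y^i$ is a bijection $Qe_u\to Qe_i$. Hence
\begin{equation}\label{Ii}
\pd I_i=1\quad\text{and}\quad\RHom_\Lambda(I_i,Q)=0\qquad(1\le i\le5).
\end{equation}

The complex $K=(P_5\xrightarrow zP_4\xrightarrow z\cdots\xrightarrow zP_1)$ resolves
$P_1/z\Lambda$, and $J$ is an extension of this module by itself. This gives a
resolution
\[0\to P_5^2\to\cdots\to P_1^2\xrightarrow{(y\ \ xy)}P_u\to I_u\to0.\]
The remaining differentials are
$\left(\begin{smallmatrix}z&0\\ \mp y&z\end{smallmatrix}\right)$, with alternating
signs beginning with minus on the right. Applying $\nu$ gives a quotient of the
complex $P_u^2\to\cdots\to P_u^2\to P_u$ with differentials
$\left(\begin{smallmatrix}x&0\\ \mp1&x\end{smallmatrix}\right)$ and $(1\ \ x)$. The
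kernel of the quotient map is the exact complex $P_5^2\to\cdots\to P_1^2\to J$.
The complex of copies of $P_u$ is exact except at its left end, where the kernel
is $P_u$. Therefore
\begin{equation}\label{Iu}
\SSS_5I_u\simeq P_u.
\end{equation}

Next, $P_s\xrightarrow\alpha P_u\xrightarrow xP_u$ resolves $P_u/x\Lambda$. There is
a chain map from $K$ to this complex with components $\beta y^3,y^2,y$, and its
mapping cone resolves $I_s$. After applying $\nu$, this chain map is surjective in
each degree. Its kernel is
\[I_5\xrightarrow xI_4\xrightarrow x(J+x\Lambda)/y^3\Lambda\xrightarrow x
J/y^2\Lambda\xrightarrow xJ/y\Lambda.\]
Placed in degrees $0,\ldots,4$, this complex represents $\SSS_5I_s$. Using the
basis above, one finds $H^0=\alpha\Lambda$, that $H^1$ is spanned by $\alpha$, and
that there is no other cohomology. The maps $P_u\to I_5$ and
$P_s\xrightarrow\alpha P_u\to I_4$ thus give a quasi-isomorphism, and
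\begin{equation}\label{Is}
\SSS_5I_s\simeq(P_u\xrightarrow{\ \beta\ }P_s)\quad\text{in degrees $0$ and $1$.}
\end{equation}

It follows that $\gl\Lambda=5$ and $\tau_5D\Lambda\simeq Q$. So $\Lambda$ is
$\tau_5$-finite, and we can take $M=D\Lambda\oplus Q$. Moreover
\[\Ext^4_\Lambda(I_s,Q)\simeq D\Hom_\Lambda(Q,H^1(\SSS_5I_s))\ne0.\]
Hence $\MM$ is not $5$-rigid, and $\Lambda$ is not weakly $5$-complete.

(ii) The map $\Hom_\Lambda(P_s,Q)\to\Hom_\Lambda(P_u,Q)$ induced by $\beta$ is
injective. So \eqref{Ii}, \eqref{Iu} and \eqref{Is} show that, for $n=5$, each
indecomposable injective module $I$ has one of the following properties.
\begin{itemize}
\item[(1)] $\pd I<n$ and $\RHom_\Lambda(I,Q)=0$.
\item[(2)] $\SSS_nI$ is isomorphic to a bounded complex $Z$ in $\add Q$ such that
$\Hom_\Lambda(Z,Q)$ has cohomology only in degree $0$.
\end{itemize}
By the K\"unneth formula, this remains true when $(\Lambda,Q,n)$ is replaced by
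$(\Lambda\otimes H,\,Q\otimes S,\,n+1)$. Indeed $I\otimes S'$ has the same property
as $I$, and the tensor product of $I$ with the projective-injective $H$-module has
property (1). The algebra $B$, the relation $\tau_nD\Lambda\simeq Q$ and the
non-vanishing of $\Ext^{n-1}_\Lambda(D\Lambda,Q)$ are also preserved. We may thus
assume that $n\ge5$ is arbitrary.

(iii) We show that $\Gamma=\End_\Lambda(D\Lambda\oplus Q)$ is $(n+1)$-complete. It
is triangular with blocks $\Lambda$ and $B$, so it has finite global dimension.
Since $\Hom_\Lambda(M,Q)=B$, every $B$-module has projective dimension at most $2$
over $\Gamma$.

The injective $\Gamma$-module $\G Q$ is projective. Let $I$ be an indecomposable
injective $\Lambda$-module with minimal projective resolution $P_\bullet$. In case
(1), $\G P_\bullet$ is a projective resolution of $\G I$, so $\pd\G I<n$.

In case (2), choose a quasi-isomorphism of complexes $Z[n]\to\nu P_\bullet$. Its
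mapping cone $C$ is an exact complex in $\MM$. The complex $\Hom_\Lambda(Q,C)$ is
exact, and $\Hom_\Lambda(D\Lambda,C)\simeq P_\bullet$ because
$\Hom_\Lambda(D\Lambda,Q)=0$. On the other hand, $\G I$ vanishes on $Q$ and takes
the value $I$ on $D\Lambda$. Hence the complex $\Hom_\Lambda(M,C)$ of projective
$\Gamma$-modules is quasi-isomorphic to $\G I$, and
$\SSS\G I\simeq D\Hom_\Lambda(C,M)$. Now $\Hom_\Lambda(C,D\Lambda)$ is exact, and
$\Hom_\Lambda(C,Q)=\Hom_\Lambda(Z[n+1],Q)$. Therefore
\[\SSS_{n+1}\G I\simeq D\Hom_\Lambda(Z,Q).\]
By (2), this is a $B$-module concentrated in degree $0$.

We conclude that $\gl\Gamma=\pd D\Gamma=n+1$, and that $\tau_{n+1}D\Gamma$ is a
$B$-module. So $\tau_{n+1}^2D\Gamma=0$. The only indecomposables of
$\MM_{n+1}(D\Gamma)$ not killed by $\tau_{n+1}$ are the $\G I$ with $I$ as in (2),
and for these $\SSS_{n+1}\G I$ is a module. Thus (C$_{n+1}$) holds, and $\Gamma$
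is $(n+1)$-complete by Theorem \ref{char}(b).\qed

\end{document}
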